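\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{quest}[theorem]{Question}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\def\K{\mathbb K}\def\F{\mathbb F}\def\Q{\mathbb Q}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}\def\LL{\mathbb L}
\def\Nm{\mathrm{Nm}}\def\al{\alpha}

\begin{document}

\title[The range of minimum distances]{The Range of Minimum Distances in Lattices from Algebraic Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a number field $\K$ of signature $(s,t)$, let $m(\K)$ be the squared minimum distance of its lattice of integers, divided by $s+t$. We prove that the closure of the set of all these numbers is the interval $[0.946467\ldots,1]$, and we find every field attaining the left endpoint. We also obtain an asymptotic formula for the least value of $m(\K)$ in each signature with $s=o(t)$. This answers two questions of Dubickas, Sha and Shparlinski.
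\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $\K$ be a number field of degree $n=s+2t$, with real embeddings $\sigma_1,\ldots,\sigma_s$ and with representatives $\tau_1,\ldots,\tau_t$ of the conjugate pairs of non-real embeddings. These embeddings send the ring of integers $\Z_\K$ onto a lattice $\Lambda_\K\subset\R^s\times\C^t$, in which $\al\in\Z_\K$ has squared length
$$
\|\al\|_\K^2=\sum_{i=1}^s\sigma_i(\al)^2+\sum_{j=1}^t|\tau_j(\al)|^2 .
$$
Litsyn and Tsfasman~\cite{LiTs} used such lattices to pack balls in high dimensions. The density of the packing is determined by the signature, the discriminant of $\K$ and the minimum distance $d(\Lambda_\K)$. Here we are concerned with the last of these.

Following Dubickas, Sha and Shparlinski~\cite{DSS}, put
$$
m_\K(\al)=\frac{\|\al\|_\K^2}{s+t}\qquad\text{and}\qquad
m(\K)=\frac{d(\Lambda_\K)^2}{s+t}=\min_{\al\in\Z_\K\setminus\{0\}}m_\K(\al).
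$$
When $\K=\Q(\al)$, we abbreviate $\|\al\|_\K$ and $m_\K(\al)$ to $\|\al\|$ and $m(\al)$. The element $1$ shows that $m(\K)\le1$. Tsfasman~\cite{Tsfas} gave a lower bound, which Shparlinski~\cite[Theorem~5.11]{Shp} sharpened to
\begin{equation}\label{eq:old}
d(\Lambda_\K)^2\ge n2^{s/n-1}.
\end{equation}
As observed in~\cite{DSS}, it follows that $m(\K)>(e\log2)/2=0.942084\ldots$.

\subsection{Three questions}

Let $\zeta=0.826031\ldots$ be the positive root of the irreducible polynomial $x^6+x^2-1$, and set
$$
m_0=m(\zeta)=\frac{\zeta^2+\zeta^{-1}}2=0.946467\ldots.
$$
A computer search in~\cite{DSS} found no smaller value of $m(\al)$ in degrees up to $6$. That paper closes with three questions.
\begin{enumerate}
\item[(A)] Must a non-zero algebraic integer with $m(\al)<1$ be a unit?
\item[(B)] Is $m(\al)\ge m_0$ for non-zero algebraic integers of every degree?
\item[(C)] For which $s\ne2$ can $\|\al\|^2-n2^{s/n-1}$ be arbitrarily small, where $\al$ has degree $n$ and exactly $s$ real conjugates?
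\end{enumerate}
Dubickas~\cite{Dub1} answered~(A) in the negative and showed that every even $s>2$ has the property in~(C). For $s=1$ he came close to the bound without reaching it. In~\cite{Dub2} he also proved that $m(\K)=1$ whenever $s\ge0.828n$. As far as we know, (B) and the case of odd $s$ in~(C) have remained open.

\subsection{Outline of the main results}

In Section~\ref{sec:min} we answer~(B) affirmatively, and in a stronger form. By Theorem~\ref{thm:min}, every number field satisfies
$$
d(\Lambda_\K)^2\ge m_0(s+t),
$$
with equality precisely when $s=t$ and $\K$ contains a conjugate of $\zeta$. In Section~\ref{sec:range} we show that the numbers $m(\K)$ are dense in $[m_0,1]$. The proof of the lower bound uses the method of auxiliary functions, as developed by Smyth~\cite{Smyth} for totally real algebraic integers. The numerical input consists of six evaluations, listed in Section~\ref{sec:num}.

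In Section~\ref{sec:few} we answer~(C): every $s$ has the required property. Our construction is uniform in $s$. If $\mu(s,t)$ denotes the infimum of $m(\K)$ over fields of signature $(s,t)$, it gives
$$
\mu(s,t)=1-(1-\log2)\frac sn+O\left(\frac{s^2}{n^2}+\frac{\log n}{n^{4/3}}\right)
$$
for all signatures. In~\cite[Theorem~3.8]{DSS} this was obtained, with the error $O((s/n)^{5/4})$, when $s$ is even and $n/s$ is an odd integer. The construction starts from power series with integer coefficients and prescribed zeros, whose existence is classical (see Harbater~\cite{Har}). The usual bound on their growth just fails to suffice here, and we improve it by rounding at random.

We do not determine $\mu(s,t)$ exactly in general, and our results do not give denser packings than those already known.

\section{Preliminaries}

\subsection{Some inequalities}

We begin with a linearised version of~\cite[Lemma~2.1]{DSS}.

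\begin{lemma}\label{lem:lin}
If $\K$ has degree $n$ and $s$ real embeddings, then every $\al\in\K\setminus\{0\}$ satisfies
$$
\|\al\|_\K^2\ge\frac{n+s\log2}2+\log|\Nm_\K(\al)|.
$$
\end{lemma}

\begin{proof}
Apply $x^2\ge(1+\log2)/2+\log|x|$ to each $\sigma_i(\al)$ and $|z|^2\ge1+2\log|z|$ to each $\tau_j(\al)$, and add.
\end{proof}

Our auxiliary polynomial is
\begin{align*}
\Pi(w)={}&(w-1)^2(w^2+w-1)^3(w^3+w-1)\\
&\times(w^3+w^2-1)(w^3-w^2+2w-1)\\
={}&1-8w+24w^2-30w^3+6w^4+13w^5+4w^6-10w^7-5w^8\\
&-w^9+3w^{10}+8w^{11}-3w^{12}-w^{14}-3w^{15}+w^{16}+w^{17}.
\end{align*}
Let $\widetilde\Pi$ be obtained from $\Pi$ by replacing each coefficient with its absolute value. Put
$$
a=0.629,\qquad b=0.0017,\qquad c=0.9465,
$$
and $\Psi(w)=a\log|w|+b\log|\Pi(w)|$.

\begin{lemma}\label{lem:aux}
For every $w\in\C$ with $w\Pi(w)\ne0$ we have
\begin{equation}\label{eq:C}
(|w|-c)/2>\Psi(w).
\end{equation}
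If moreover $w$ is real and positive, then
\begin{equation}\label{eq:R}
w-c>\Psi(w).
\end{equation}
\end{lemma}

\begin{proof}
We use the following consequence of Taylor's formula. If $f''\ge\kappa>0$ on an interval containing $x_0$, then throughout this interval
\begin{equation}\label{eq:tan}
f(x)\ge f(x_0)-\frac{f'(x_0)^2}{2\kappa}.
\end{equation}

Since $|\Pi(w)|\le\widetilde\Pi(|w|)$, the bound~\eqref{eq:C} follows once we show that
$$
G(u)=(e^u-c)/2-au-b\log\widetilde\Pi(e^u)
$$
is positive on $\R$. The first two derivatives of $\log\widetilde\Pi(e^u)$ are the mean and the variance of a probability distribution on $\{0,\ldots,17\}$. So the first is non-negative and the second is at most $17^2/4$. Therefore
$$
G'(u)\le\frac12-a<0\quad(u\le0),\qquad
G''(u)\ge\frac12-\frac{289b}4>0.37\quad(u\ge0).
$$
At $u_0=\log1.29$ we have $G(u_0)>0.00012$ and $|G'(u_0)|<0.002$; see~\eqref{eq:Gval}. By~\eqref{eq:tan}, $G$ is positive for $u\ge0$, and hence everywhere.

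For $w\ge1$, the bound~\eqref{eq:R} is weaker than~\eqref{eq:C}. For $0<w<1$, put $F(w)=w-c-\Psi(w)$. Then
$$
F''(w)=\frac a{w^2}+b\sum_\rho\operatorname{Re}\frac1{(w-\rho)^2},
$$
where $\rho$ runs over the roots of $\Pi$ with multiplicity. The real roots contribute positive terms. The six non-real roots are approximately
$$
-0.341\pm1.162i,\qquad-0.877\pm0.745i,\qquad0.215\pm1.307i,
$$
so each is at distance more than $1$ from $(0,1)$. Thus $F''\ge a-6b>0.6$.

The four distinct roots of $\Pi$ in $(0,1)$, listed in Table~\ref{tab:exc}, cut this interval into five pieces. Table~\ref{tab:F} gives in each piece a point $w_0$ with $F(w_0)>F'(w_0)^2/1.2$. By~\eqref{eq:tan}, $F$ is positive on every piece.
\end{proof}

\subsection{Power series with integer coefficients}

\begin{lemma}\label{lem:round}
Let $p$ be a prime, let $Q\in\R[x]$ have a non-zero integer constant term, let $r_1,r_2,\ldots\in\F_p$, and let $0<\delta<1/3$. There is a series $g(x)=\sum_{j\ge1}g_jx^j$ with real coefficients $|g_j|\le p$ such that
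\begin{enumerate}
\item[(i)] for every $j\ge1$, the coefficient of $x^j$ in $Qe^g$ is an integer which reduces to $r_j$ modulo $p$;
\item[(ii)] $g(x)=O\bigl(p\sqrt{\delta^{-1}\log(1/\delta)}\bigr)$ for $|x|\le e^{-\delta}$, with an absolute implied constant.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $x^j$ in $Qe^g$ is $Q(0)g_j$ plus a quantity determined by $g_1,\ldots,g_{j-1}$. Once these are fixed, the values of $g_j$ allowed by~(i) form an arithmetic progression with difference $p/|Q(0)|\le p$. If it contains $0$, take $g_j=0$. Otherwise choose at random one of the two terms adjacent to $0$, with probabilities that make the conditional mean of $g_j$ zero. Then~(i) holds, and $|g_j|\le p$.

Fix $x$ with $|x|=e^{-\delta}$. The real and imaginary parts of the partial sums of $g(x)$ are martingales, with increments bounded by $pe^{-j\delta}$, and $\sum_{j\ge1}p^2e^{-2j\delta}\le p^2/(2\delta)$. By Azuma's inequality~\cite{Az}, each of $|\operatorname{Re}g(x)|$ and $|\operatorname{Im}g(x)|$ exceeds $\lambda>0$ with probability at most $2\exp(-\lambda^2\delta/p^2)$.

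Take $\lambda=2p\sqrt{\delta^{-1}\log(1/\delta)}$ and $\lceil\delta^{-2}\rceil$ equally spaced points on the circle $|x|=e^{-\delta}$. With probability at least $1-8\delta^2>0$, we have $|g|\le2\lambda$ at all these points. Since $g'(x)=O(p\delta^{-2})$ on the circle, (ii) holds on the whole circle. It extends to the disc by the maximum principle.
\end{proof}

\subsection{Distribution of roots of some polynomials}

\begin{lemma}\label{lem:poly}
For each integer $k\ge1$ there are positive constants $\eta$, $n_0$ and $C$ with the following property. Suppose that $n\ge n_0$, $0\le s\le\eta n$ and $s\equiv n\pmod2$, and put
$$
\delta=C\bigl(s/n+n^{-2/3}(\log n)^{1/3}\bigr).
$$
Then there is a monic irreducible $P\in\Z[x]$ of degree $n$, with $|P(0)|=k$, such that
\begin{enumerate}
\item[(i)] $P$ has exactly $s$ real roots, all in $[2^{-1/2},2^{-1/2}+(s+1)/n]$;
\item[(ii)] every non-real root $z$ of $P$ satisfies $e^{-20\delta}\le|z|\le e^{20\delta}$.
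\end{enumerate}
\end{lemma}

\begin{proof}
We choose $C$ large, then $\eta$ small, and finally $n_0$ large. In particular, we may assume that $n^{-2/3}\le\delta\le10^{-3}$.

Let $p$ be the least prime not dividing $k$. At least $p^{n-1}$ elements of $\F_{p^n}$ have norm $k$, while at most $np^{n/2}$ elements lie in proper subfields. So there is a monic irreducible $\overline P\in\F_p[x]$ of degree $n$ with constant term $(-1)^nk=(-1)^sk$.

Put $x_i=2^{-1/2}+i/n$ and
$$
Q(x)=(-1)^sk\prod_{i=1}^s(1-x/x_i).
$$
Applying Lemma~\ref{lem:round} to $Q$ and to the constant polynomial $1$, we obtain series
$$
E=Qe^g=\sum_{j\ge0}a_jx^j\qquad\text{and}\qquad E^*=e^h=\sum_{j\ge0}b_jx^j
$$
with integer coefficients, which reduce modulo $p$ to $\overline P(x)$ and $x^n\overline P(1/x)$ respectively.

On the annulus $0.9\le|x|\le e^{-\delta}$, both $\log|E|$ and $\log|E^*|$ are $O\bigl(1+s+\sqrt{\delta^{-1}\log n}\bigr)$, with an implied constant depending only on $k$. By the definition of $\delta$, we have $n\delta\ge Cs$ and $n\delta\ge C^{3/2}\sqrt{\delta^{-1}\log n}$. So, if $C$ is large and $L=n\delta/2$, then
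\begin{equation}\label{eq:E}
e^{-L}\le|E(x)|,\,|E^*(x)|\le e^L\qquad(0.9\le|x|\le e^{-\delta}).
\end{equation}
Cauchy's inequality now gives $|a_j|,|b_j|\le e^{L+j\delta}$. We also note that $e^L\ge2n$ and $(1-e^{-\delta})^{-1}\le n$.

Choose $m\in\{\lfloor n/2\rfloor,\lfloor n/2\rfloor+1\}$ with $m\equiv s\pmod2$. Then $n-m$ is even, and $m,\,n-m\ge0.45n$. Choose an integer $M\in[e^{7n\delta},e^{7n\delta}+p]$ which reduces to the coefficient of $x^m$ in $\overline P$, and define
$$
P(x)=\sum_{0\le j<m}a_jx^j+Mx^m+\sum_{0\le j<n-m}b_jx^{n-j}.
$$
This polynomial is monic, has $|P(0)|=k$, and reduces to $\overline P$. Hence it is irreducible. It remains to locate its roots.

First let $e^{-2\delta}\le|x|\le e^{2\delta}$. Then
$$
|P(x)-Mx^m|\le ne^{L+3n\delta}\le e^{4n\delta}<M|x|^m,
$$
so $P(x)\ne0$.

Next let $|x|\le e^{-2\delta}$. Each of the sums $\sum_{j\ge m}a_jx^j$ and $\sum_{j<n-m}b_jx^{n-j}$ has modulus at most $ne^{L+n\delta}|x|^m$. Therefore
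\begin{equation}\label{eq:P}
P(x)=E(x)+(M+\theta(x))x^m,\qquad|\theta(x)|\le e^{2n\delta},
\end{equation}
where $\theta(x)$ is real for real $x$. In particular,
\begin{equation}\label{eq:P-E}
|P(x)-E(x)|\le e^{8n\delta}|x|^m.
\end{equation}
On the circle $|x|=e^{-20\delta}$, the right-hand side is at most $e^{-n\delta}<e^{-L}$. By~\eqref{eq:E} and Rouch\'e's theorem, $P$ has exactly $s$ roots in the disc $|x|\le e^{-20\delta}$.

To see that these roots are real, suppose that $s\ge1$ and consider the points
$$
y_i=2^{-1/2}+(i+1/2)/n\le3/4,\qquad0\le i\le s.
$$
The $l$-th smallest of the distances from $y_i$ to $x_1,\ldots,x_s$ is at least $l/(4n)$. Moreover $|g(y_i)|\le3p$, because $|g_j|\le p$. Thus, for small $\eta$,
$$
|E(y_i)|\ge e^{-3p}\frac{s!}{(4n)^s}\ge e^{-3p}\Bigl(\frac s{11n}\Bigr)^s\ge e^{-3p-n/20}.
$$
On the other hand, \eqref{eq:P-E} gives
$$
|P(y_i)-E(y_i)|\le e^{8n\delta}(3/4)^{0.45n}\le e^{-n/10}.
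$$
So $P(y_i)$ has the sign of $E(y_i)$. These signs alternate, and $P$ has a root in each of the $s$ intervals $(y_{i-1},y_i)$.

If $x$ is real and $e^{-20\delta}\le|x|\le e^{-2\delta}$, then $E(x)$ and $x^m$ have the same sign. Indeed, both are positive for $x>0$, and both have sign $(-1)^s$ for $x<0$. Hence $P(x)\ne0$ by~\eqref{eq:P}.

Finally, $x^nP(1/x)$ has the same form as $P$, with $E$ and $E^*$ interchanged and with $n-m$ in place of $m$. The function $E^*$ has no zeros in the unit disc and is positive on $(-1,1)$, and $n-m$ is even. The same estimates therefore show that $x^nP(1/x)$ has no roots with $|x|\le e^{-20\delta}$ and no real roots with $|x|\le e^{-2\delta}$. This proves~(i) and~(ii).
\end{proof}

\section{Main results}

\subsection{The least minimum distance}\label{sec:min}

\begin{theorem}\label{thm:min}
Let $\K$ be a number field of signature $(s,t)$ and let $\al\in\Z_\K\setminus\{0\}$.
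\begin{enumerate}
\item[(i)] If $\al^6+\al^2-1\ne0$, then $m_\K(\al)>0.9465>m_0$.
\item[(ii)] If $\al^6+\al^2-1=0$, then $m_\K(\al)\ge m_0$, with equality if and only if $s=t$.
\end{enumerate}
In particular, $m(\K)\ge m_0$, with equality if and only if $s=t$ and $\K$ contains a conjugate of $\zeta$.
\end{theorem}

\begin{proof}
Put $w=\al^2$, and suppose first that $\Pi(w)\ne0$. We have
$$
\|\al\|_\K^2-c(s+t)=\sum_{i=1}^s(\sigma_i(w)-c)+\sum_\tau\frac{|\tau(w)|-c}2,
$$
where $\tau$ runs over all $2t$ non-real embeddings. Each $\sigma_i(w)$ is positive. By Lemma~\ref{lem:aux}, the right-hand side exceeds
$$
a\log|\Nm_\K(w)|+b\log|\Nm_\K(\Pi(w))|.
$$
Both norms are non-zero integers, so $m_\K(\al)>c=0.9465$.

Now suppose that $\Pi(w)=0$. If $w=1$, then $m_\K(\al)=1$. Otherwise the minimal polynomial of $w$ is one of the four polynomials in Table~\ref{tab:exc}. Let $d$ be its degree. It has a single positive root $\omega<1$, and its other roots have modulus $\varrho=\omega^{-1/(d-1)}>1$. Exactly $n/d$ embeddings of $\K$ send $w$ to $\omega$, and all the real embeddings are among them. Hence $\gamma=s/n$ is at most $1/d$, and
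$$
m_\K(\al)=\frac{(1/d+\gamma)\omega+(1-1/d)\varrho}{1+\gamma}.
$$
This expression is strictly decreasing in $\gamma$, since $\omega<\varrho$. Therefore
\begin{equation}\label{eq:exc}
m_\K(\al)\ge\frac{2\omega+(d-1)\varrho}{d+1},
\end{equation}
with equality exactly when $s=n/d$. By Table~\ref{tab:exc}, the right-hand side exceeds $0.947$ unless $w^3+w-1=0$. In that case it equals $m_0$, and the condition $s=n/3$ means that $s=t$.
\end{proof}

Taking $\K=\Q(\al)$ answers~(B), and shows that $m(\al)=m_0$ only for the conjugates of $\zeta$.

\subsection{The set of all minimum distances}\label{sec:range}

\begin{theorem}\label{thm:range}
The closure of the set of numbers $m(\K)$, where $\K$ runs over all number fields, is the interval $[m_0,1]$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:min}, only the density needs proof. Let $\LL=\Q(\zeta)$, which has signature $(2,2)$. For $\al\in\LL$ write $\|\al\|_\LL^2=\mathcal R(\al)+\mathcal C(\al)$, separating the real embeddings from the non-real ones. For $0\le\lambda\le1$, define
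$$
\nu(\lambda)=\min_{\al\in\Z_\LL\setminus\{0\}}\frac{(1+\lambda)\mathcal R(\al)/2+\mathcal C(\al)}{3+\lambda}.
$$
The fraction equals $1$ for $\al=1$, and it is always at least $\|\al\|_\LL^2/8$. So the minimum can be taken over a finite set independent of $\lambda$, and $\nu$ is continuous. We have $\nu(1)=m(\LL)=m_0$ by Theorem~\ref{thm:min}. The inequality of arithmetic and geometric means gives $\nu(0)=1$. Thus $\nu$ takes every value in $[m_0,1]$.

Let $d\ge5$ be prime and let $r\le d$ be a positive odd integer. The fractions $r/d$ are dense in $[0,1]$, so it suffices to find a field with $m(\K)=\nu(r/d)$.

By weak approximation, there are infinitely many fields $\Q(\beta)$ of degree $d$ with exactly $r$ real embeddings. They give infinitely many fields $\K=\LL(\beta)$, since a number field has finitely many subfields. Each such $\K$ has degree $d$ over $\LL$ and signature $(2r,3d-r)$. For $\al\in\LL$ we have
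$$
\|\al\|_\K^2=\frac{d+r}2\,\mathcal R(\al)+d\,\mathcal C(\al),
$$
so the minimum of $m_\K$ on $\Z_\LL\setminus\{0\}$ is $\nu(r/d)\le1$.

Suppose that some $\al\in\Z_\K\setminus\LL$ has $m_\K(\al)<1$. Then $\K=\LL(\al)$, because $d$ is prime. Also $\al$ has degree at most $6d$, and its conjugates have modulus at most $2\sqrt d$. There are only finitely many such algebraic integers. Hence $m(\K)=\nu(r/d)$ for all but finitely many of our fields.
\end{proof}

\subsection{Fields with few real embeddings}\label{sec:few}

We now show that Lemma~\ref{lem:lin} is asymptotically sharp.

\begin{theorem}\label{thm:few}
Fix an integer $k\ge1$, and let $\eta$ and $n_0$ be as in Lemma~\ref{lem:poly}. If $n\ge n_0$, $0\le s\le\eta n$ and $s\equiv n\pmod2$, then there is an algebraic integer $\al$ of degree $n$, with exactly $s$ real conjugates and norm $\pm k$, such that
$$
\|\al\|^2=\frac{n+s\log2}2+\log k+O\left(\frac{s^2}n+\frac{\log n}{n^{1/3}}\right).
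$$
The implied constant depends only on $k$.
\end{theorem}

\begin{proof}
Let $\al$ be a root of the polynomial $P$ of Lemma~\ref{lem:poly}. Denote the real roots of $P$ by $\xi_1,\ldots,\xi_s$, and let $z$ run over its $2t$ non-real roots. Then
$$
|z|^2=1+2\log|z|+O(\delta^2)\quad\text{and}\quad
\sum_z\log|z|=\log k-\sum_{i=1}^s\log\xi_i.
$$
Consequently,
$$
\|\al\|^2=\sum_{i=1}^s\xi_i^2+\frac12\sum_z|z|^2
=t+\log k+\sum_{i=1}^s(\xi_i^2-\log\xi_i)+O(n\delta^2).
$$
The function $x^2-\log x$ has a critical point at $2^{-1/2}$, where its value is $(1+\log2)/2$. So each term of the last sum equals $(1+\log2)/2+O(\delta^2)$. It remains to note that $t+s/2=n/2$ and $n\delta^2=O(s^2/n+n^{-1/3}\log n)$.
\end{proof}

Since $n2^{s/n-1}\ge(n+s\log2)/2$, the case $k=1$ answers~(C).

\begin{cor}\label{cor:C}
Let $s\ge0$ be an integer and let $\varepsilon>0$. For every sufficiently large $n\equiv s\pmod2$ there is an algebraic unit $\al$ of degree $n$, with exactly $s$ real conjugates, such that $\|\al\|^2<n2^{s/n-1}+\varepsilon$.
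\end{cor}

\begin{cor}\label{cor:mu}
For all signatures $(s,t)$ with $n=s+2t\ge2$, we have
$$
\mu(s,t)=1-(1-\log2)\frac sn+O\left(\frac{s^2}{n^2}+\frac{\log n}{n^{4/3}}\right),
$$
with an absolute implied constant. In particular, there is $\eta_1>0$ such that every signature with $1\le s\le\eta_1n$ is the signature of a field with $m(\K)<1$.
\end{cor}

\begin{proof}
If $n<n_0$ or $s>\eta n$, the formula is trivial, because $0\le\mu(s,t)\le1$. Otherwise we divide the bounds of Lemma~\ref{lem:lin} and Theorem~\ref{thm:few}, with $k=1$, by $s+t=(n+s)/2$. For the last assertion, note that $1\le s\le\eta_1n$ forces $n\ge1/\eta_1$. So for small $\eta_1$ the error term is less than $(1-\log2)s/n$.
\end{proof}

We can also complete the answer to~(A) given in~\cite{Dub1} with an exact criterion.

\begin{cor}\label{cor:A}
Let $s\ge0$ and $k\ge1$ be integers. An algebraic integer $\al$ with exactly $s$ real conjugates, norm $\pm k$ and $m(\al)<1$ exists if and only if $k<(e/2)^{s/2}$.
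\end{cor}

\begin{proof}
The inequality $m(\al)<1$ says that $\|\al\|^2<(n+s)/2$. By Lemma~\ref{lem:lin}, this forces $\log k<s(1-\log2)/2$. Conversely, under this condition Theorem~\ref{thm:few} supplies such an $\al$ in every large degree $n\equiv s\pmod2$.
\end{proof}

For instance, a non-unit with $m(\al)<1$ has at least five real conjugates, and five can occur.

\section{Numerical tables}\label{sec:num}

We list the values used in Lemma~\ref{lem:aux} and Theorem~\ref{thm:min}. Each is obtained by direct substitution.

For the function $G$, we have
$$
\widetilde\Pi(1.29)=845.29\ldots\qquad\text{and}\qquad1.29\,\widetilde\Pi'(1.29)=8877.3\ldots,
$$
which give
\begin{equation}\label{eq:Gval}
G(\log1.29)=0.000122\ldots,\qquad G'(\log1.29)=-0.00185\ldots.
\end{equation}
Table~\ref{tab:F} contains the data for the function $F$. Its second and third columns are rounded, and its last two columns are bounds. Table~\ref{tab:exc} describes the non-linear factors of $\Pi$.

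\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$w_0$ & $\log|\Pi(w_0)|$ & $\Pi'(w_0)/\Pi(w_0)$ & $F(w_0)>$ & $|F'(w_0)|<$\\ \hline
$0.540$ & $-11.605$ & $-84.30$ & $0.0008$ & $0.022$\\
$0.585$ & $-15.516$ & $-42.14$ & $0.0021$ & $0.004$\\
$0.660$ & $-15.192$ & $25.06$ & $0.0006$ & $0.005$\\
$0.705$ & $-13.347$ & $62.86$ & $0.0010$ & $0.002$\\
$0.770$ & $-11.379$ & $97.25$ & $0.0072$ & $0.018$\\ \hline
\end{tabular}
\medskip
\caption{One point in each of the five intervals}\label{tab:F}
\end{table}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Polynomial & Positive root $\omega$ & Bound in~\eqref{eq:exc}\\ \hline
$w^3-w^2+2w-1$ & $0.569840\ldots$ & $0.947279\ldots$\\
$w^2+w-1$ & $0.618033\ldots$ & $0.951367\ldots$\\
$w^3+w-1$ & $0.682327\ldots$ & $0.946467\ldots$\\
$w^3+w^2-1$ & $0.754877\ldots$ & $0.952920\ldots$\\ \hline
\end{tabular}
\medskip
\caption{The non-linear factors of $\Pi$}\label{tab:exc}
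\end{table}

\section{Concluding questions}

Theorem~\ref{thm:min} shows that $m_0$ is isolated among the numbers $m(\al)$, although by Theorem~\ref{thm:range} it is not isolated among the numbers $m(\K)$.

\begin{quest}
What is the smallest limit point of the numbers $m(\al)$, where $\al$ runs over the non-zero algebraic integers?
\end{quest}

In large prime degree, a field satisfies $m(\K)<1$ only if it has an integral generator $\al$ with $m(\al)<1$. Corollary~\ref{cor:mu} provides one when $1\le s\le\eta_1n$, but our constant $\eta_1$ is small.

\begin{quest}
What is the supremum of those $\eta_1$ for which $\mu(s,t)<1$ holds whenever $1\le s\le\eta_1n$ and $n$ is sufficiently large?
\end{quest}

\end{document}
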